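\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ko}{K^{\circ}}
\newcommand{\cyc}{\sum_{(abc)}}
\newcommand{\pr}{\partial}

\begin{document}

\begin{center}
{\large\bf The Codazzi System and the Riemann-Lanczos Problem in 3 Dimensions:
Smooth Potentials, Global Potentials and the Differential Gauge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Riemann-Lanczos problem in 3 dimensions was brought into involution by
Dolan and Gerber with one prolongation. Edgar showed that their added condition
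excludes the spaces of non-zero constant curvature. He left open whether all
other spaces have potentials and whether the differential gauge can be imposed.
Here we answer these questions for smooth 3-dimensional metrics of any signature
by studying the adjoint system, which is the Codazzi equation. We find that
local potentials exist on a dense open set if and only if no open set has
non-zero constant curvature. For a definite metric they exist near every point
where the trace-free Ricci tensor is non-zero. For an open dense set of metrics
on any 3-manifold we also solve the global problem: a potential always exists if
the manifold is non-compact, and it exists on a closed manifold exactly when the
total scalar curvature vanishes. The differential gauge condition reverses these
conclusions. With it, a generic metric has no potential on any open set, and
this remains true in 4 dimensions. We give an explicit global potential on the
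3-sphere, and a 3-torus which shows that the global criterion needs the
genericity assumption.
\end{abstract}

\section{Introduction}

A tensor $\hat R_{abcd}$ with the algebraic symmetries of a curvature tensor is
called a {\it Riemann candidate}. A {\it Lanczos potential} for it is a tensor
$L_{abc}$ with
\begin{equation}
L_{abc}=-L_{bac}\,,\qquad L_{[abc]}=0\,, \label{syms}
\end{equation}
which solves
\begin{equation}
\hat R_{abcd}=L_{abc;d}-L_{abd;c}+L_{cda;b}-L_{cdb;a}\,. \label{RL}
\end{equation}
The {\it Riemann-Lanczos problem}, which goes back to Brinis Udeschini
\cite{Ude}, is the case in which $\hat R_{abcd}$ is the curvature tensor
$R_{abcd}$ of the metric itself. It is often supplemented by the differential
gauge condition
\begin{equation}
{L_{ab}}^{c}{}_{;c}=0\,, \label{gauge}
\end{equation}
which we impose only in Section V.

Our starting points are the papers \cite{DG1} and \cite{Edg}. Bampi and Caviglia
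\cite{BC1,BC2} had treated (\ref{RL}) as an exterior differential system and
argued that it always has singular solutions in 3 and 4 dimensions. They also
argued that (\ref{gauge}) does not affect existence; see the summary in
\cite{DG2}. Dolan and Gerber \cite{DG1} found that in 3 dimensions one
integrability condition must be added before the system is in involution.
Edgar \cite{Edg} identified this condition with a constraint of Massa and Pagani
\cite{MP}, which no space of non-zero constant curvature can satisfy. He left
undecided whether all non-Einstein spaces have potentials, and he described the
question of the gauge as open. Pommaret \cite{Pom} later studied the problem by
means of formal adjoints and differential modules.

Involution is a formal property, and it yields solutions only locally and for
analytic data. We go beyond it in three ways. Proposition 1 gives local
potentials for {\it smooth} metrics, with no genericity assumption.
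Proposition 2 gives a necessary and sufficient condition for a {\it global}
potential of a generic metric. Proposition 3 shows that (\ref{gauge}) generically
cannot be imposed.

Manifolds $\cM$ have no boundary, smooth means $C^\infty$, and the metric $g$ has
any signature. Our conventions are $[\nabla_a,\nabla_b]w_c=R_{abcd}w^d$ and
$R_{bd}=g^{ac}R_{abcd}$. The Einstein tensor is $G_{ab}$ and the trace-free Ricci
tensor is $S_{ab}$. We identify symmetric tensors with self-adjoint
endomorphisms, so that $(S^2)_{ab}=S_a{}^cS_{cb}$. For a covector $\xi$ and
symmetric tensors $A,K$ we put
\[
(\xi\wedge K)_{abc}=\xi_aK_{bc}-\xi_bK_{ac}\,,\qquad
[A,K](X,Y)=K(AX,Y)-K(X,AY)\,.
\]
The symbol $\cyc$ denotes a cyclic sum.

\section{The Adjoint System and its Consequences}

\subsection{The Contracted Equations}

In any dimension $n\geq3$ let
\[
v_b={L^a}_{ba}\,,\qquad Q=L+v\wedge g\,.
\]
Then $Q$ has the symmetries (\ref{syms}), and ${Q^a}_{ba}=(2-n)v_b$. Contracting
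(\ref{RL}) gives $\hat R_{bc}=2\nabla_{(b}v_{c)}-2\nabla^aL_{a(bc)}$ and
$\hat R=4\nabla^av_a$. The Einstein tensor of the candidate is therefore
\begin{equation}
\hat G_{bc}=(\cD Q)_{bc}:=-2\nabla^aQ_{a(bc)}\,. \label{DQ}
\end{equation}
For $n=3$ the map $L\mapsto Q$ is its own inverse, and a candidate is determined
by its Einstein tensor. Thus {\it in 3 dimensions (\ref{RL}) is equivalent to
(\ref{DQ})}.

If $\hat R_{abcd}=R_{abcd}$, the double divergence of (\ref{DQ}) gives
\begin{equation}
\chi:=2L^{abc}\nabla_aG_{bc}+R^{abde}\nabla_dQ_{abe}=0\,. \label{chi}
\end{equation}
This is the constraint of Massa, Pagani, Edgar and H\"oglund, see
\cite{MP,Edg}, and we rederive it in Appendix A. In a space of constant
curvature $\kappa$ we have $\chi=2(n-2)\kappa\nabla^av_a=\frac12(n-2)\kappa R$.
So we recover their result that a potential can exist there only if $\kappa=0$.

\subsection{Consequences of the Codazzi System}

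From here until Section V we take $n=3$. For a symmetric tensor $K$ of compact
support, integration by parts gives
\[
\int K^{bc}(\cD Q)_{bc}\,dV=\int Q^{abc}(\cC K)_{abc}\,dV\,,\qquad
(\cC K)_{abc}:=\nabla_aK_{bc}-\nabla_bK_{ac}\,.
\]
The tensor $\cC K$ has the symmetries (\ref{syms}), so $\cD$ is the formal
adjoint of the Codazzi operator $\cC$. We shall prolong the system $\cC K=0$
instead of (\ref{RL}).

\begin{definition}
A linear differential expression $U$ in $K$ is a {\bf consequence of the Codazzi
system} on an open set if $U=B\,\cC K$ there for all $K$, where $B$ is a linear
differential operator with smooth coefficients. We then write $U\equiv0$.
\end{definition}

Consequences may be added, multiplied by functions and differentiated. For
vector fields $X,Y,Z$ the definition of $\cC$ gives
\begin{equation}
X\,K(Y,Z)-Y\,K(X,Z)\equiv K([X,Y],Z)+K(Y,\nabla_XZ)-K(X,\nabla_YZ)\,.
\label{frame}
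\end{equation}
We write $O(K)$ for any linear combination of the undifferentiated components of
$K$, such as the right-hand side of (\ref{frame}).

Codazzi tensors are known to commute with the Ricci tensor \cite{Bou}. In
Appendix A we obtain this fact in the form
\begin{equation}
[S,K]_{bc}=g^{ad}\cyc\nabla_a(\cC K)_{bcd}\,,\qquad\text{so that}\qquad
[S,K]\equiv0\,. \label{comm}
\end{equation}

\subsection{A Criterion for Solvability}

\begin{lemma}
Let $U=\mathcal{J}K$ be a column of linear differential expressions in $K$ near a
point $p$. Suppose that
\[
K\equiv EU\,,\qquad \mathcal{H}U:=H^a\pr_aU+HU\equiv0\,,
\]
where $E$ is a matrix of functions and $H^a,H$ are square matrices of functions.
\begin{itemize}
\item[i)] If the $H^a$ are symmetric and $\tau_aH^a(p)$ is positive definite for
some covector $\tau$, then $\cD Q=T$ has a smooth solution near $p$ for every
smooth symmetric $T$.
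\item[ii)] If all coefficients involved are analytic and $\tau_aH^a(p)$ is
invertible for some $\tau$, then it has an analytic solution near $p$ for every
analytic symmetric $T$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses are operator identities $1=E\mathcal{J}+B_1\cC$ and
$\mathcal{H}\mathcal{J}=B_2\cC$. Their adjoints are
\[
1=\mathcal{J}^*E^*+\cD B_1^*\,,\qquad \mathcal{J}^*\mathcal{H}^*=\cD B_2^*\,.
\]
The principal part of $\mathcal{H}^*$ is $-(H^a)^{T}\pr_a$. In case i) the system
$\mathcal{H}^*Y=E^*T$ is symmetric hyperbolic near $p$, so it has a smooth local
solution by the theorem of Friedrichs \cite{Fri}. In case ii) it has an analytic
local solution by the Cauchy-Kovalevskaya theorem. In both cases
$Q=B_2^*Y+B_1^*T$ satisfies $\cD Q=\mathcal{J}^*E^*T+\cD B_1^*T=T$.
\end{proof}

\section{The Local Riemann-Lanczos Problem in 3 Dimensions}

We fix a point $p$ with $S(p)\neq0$ and construct a column $U$ for Lemma 1. The
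analytic case needs no distinction of algebraic types. In the smooth case we
distinguish three.

\subsection{Analytic Metrics}

As $S(p)$ is trace-free and non-zero, some covector is not an eigenvector of it.
Choose coordinates in which this covector is $dx^3$. The coefficient of $K_{33}$
in the 2-form $[S,K]$ is $(S\,dx^3)\wedge dx^3$, which is non-zero at $p$. By
(\ref{comm}), $K_{33}$ is therefore congruent to a linear combination of the
entries of
\[
U=(K_{11},K_{12},K_{13},K_{22},K_{23})\,.
\]
Each entry has the form $K_{ib}$ with $i\leq2$, and (\ref{frame}) gives
$\pr_3K_{ib}\equiv\pr_iK_{3b}+O(K)$. After eliminating $K_{33}$ we have a system
$\mathcal{H}U\equiv0$ in which $H^3$ is the unit matrix. Lemma 1 ii) applies.

\subsection{Smooth Metrics with $S^2(p)\neq0$}

Suppose first that $S(p)$ has a real eigenvalue which is a simple root of its
characteristic polynomial. It extends to a smooth simple eigenvalue $\lambda$
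near $p$. Choose a frame in which $e_3$ spans the kernel of $S-\lambda$ and
$e_1,e_2$ span its image, and write $K_{ab}=K(e_a,e_b)$. For $i=1,2$,
\[
K((S-\lambda)e_i,e_3)=[S,K](e_i,e_3)\equiv0\,.
\]
Since $S-\lambda$ is invertible on its image, $K_{13}\equiv K_{23}\equiv0$. Now
(\ref{frame}) gives
\[
e_3K_{11}\equiv O(K),\quad e_3K_{12}\equiv O(K),\quad e_3K_{22}\equiv O(K),\quad
e_1K_{33}\equiv O(K)\,.
\]
This system for $U=(K_{11},K_{12},K_{22},K_{33})$ has a diagonal principal part.
Lemma 1 i) applies with $\tau(e_1)=\tau(e_3)=1$. Note that the other two
eigenvalues may be complex, or may cross each other in any manner.

A real cubic without a simple real root has a triple root. So in the remaining
case $S(p)^3=0$ and $S(p)^2\neq0$. Choose a frame $v_1,v_2,v_3$ with
$Sv_1=0$, $Sv_2=v_1$, $Sv_3=v_2$ at the point $p$, and define a symmetric tensor
$P$ near $p$ by
\[
P^{ab}K_{ab}=[S,K](v_2,v_3)\equiv0\,.
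\]
At $p$ this expression is $K(v_1,v_3)-K(v_2,v_2)$. Hence $P$ has signature
$(+,-,-)$ at $p$, and also near $p$. In a suitable smooth frame $e_0,e_1,e_2$ we
therefore have $K_{00}-K_{11}-K_{22}\equiv0$. For each $a=0,1,2$, (\ref{frame})
gives
\begin{align*}
e_0K_{a0}-e_1K_{a1}-e_2K_{a2}&\equiv e_a(K_{00}-K_{11}-K_{22})+O(K)\equiv O(K)\,,\\
e_0K_{a1}-e_1K_{a0}&\equiv O(K)\,,\\
e_0K_{a2}-e_2K_{a0}&\equiv O(K)\,.
\end{align*}
Let $U$ consist of all nine $K_{ab}$, with repetitions. The principal part
consists of three copies of the symmetric first-order form of the wave equation.
Lemma 1 i) applies with $\tau(e_0)=1$ and $\tau(e_1)=\tau(e_2)=0$.

\subsection{Smooth Metrics with $S^2=0$ near $p$}

Here $S$ has rank one, so $S=\pm k\otimes k$ with a smooth null vector field $k$.
Choose a frame $k,m,l$ such that $k,m$ span $k^\perp$. For $X\in k^\perp$ we have
$[S,K](l,X)=\pm g(k,l)K(k,X)$, and so $K(k,k)\equiv K(k,m)\equiv0$. The remaining
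components are
\[
u_1=K(k,l)\,,\quad u_2=K(m,m)\,,\quad u_3=K(m,l)\,,\quad u_4=K(l,l)\,.
\]
From (\ref{frame}) we obtain
\begin{gather}
ku_1\equiv O(K)\,,\quad ku_2\equiv O(K)\,,\quad ku_3\equiv O(K)\,,\quad
ku_4-lu_1\equiv O(K)\,, \label{N1}\\
mu_3-lu_2\equiv O(K)\,,\qquad mu_4-lu_3\equiv O(K)\,. \label{N2}
\end{gather}
The term $lu_1$ prevents (\ref{N1}) from being symmetric hyperbolic, so we
prolong once. For $(X,Y,Z)=(m,l,k)$, equation (\ref{frame}) reads
\[
mu_1\equiv K([m,l],k)+K(l,\nabla_mk)-K(m,\nabla_lk)\,.
\]
Because $k$ is null, $\nabla_mk$ lies in $k^\perp$. Each term on the right thus
has an argument in $k^\perp$, and $u_4$ does not occur:
\begin{equation}
mu_1\equiv a_1u_1+a_2u_2+a_3u_3 \label{N3}
\end{equation}
for some smooth functions $a_i$. We introduce the new variable
\[
u_5=lu_1-a_2u_3-a_3u_4\,.
\]
Differentiating (\ref{N3}) along $l$ gives
\[
mu_5\equiv a_1\,lu_1+[m,l]u_1+a_2(lu_2-mu_3)+a_3(lu_3-mu_4)+O(K)\,.
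\]
The two terms in round brackets are $O(K)$ by (\ref{N2}). The term $[m,l]u_1$ is
a combination of $ku_1$, $mu_1$ and $lu_1$. Of these, the first two are $O(K)$
and the third is $u_5+O(K)$. Hence $ku_1,\dots,ku_4$ and $mu_5$ are all congruent
to linear combinations of $U=(u_1,\dots,u_5)$. This system has a diagonal
principal part, and Lemma 1 i) applies with $\tau(k)=\tau(m)=1$.

\subsection{The Local Result}

The points with $S\neq0$ which Subsections B and C do not cover lie on the
boundary of the closed set $\{S^2=0\}$, so they form a nowhere dense set. There
are none if $g$ is definite. The covered points, together with the interior of
$\{S=0\}$, are therefore dense in $\cM$. On each component of that interior the
curvature is constant, by Schur's lemma. If it is zero, $L=0$ is a potential for
the Riemann tensor. If it is non-zero, (\ref{chi}) shows that there is no
potential on any open subset. We have proved:

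\begin{proposition}
Let $g$ be a smooth metric of any signature on a 3-manifold $\cM$.
\begin{itemize}
\item[i)] Suppose that $S^2(p)\neq0$, or that $S(p)\neq0$ and $S^2=0$ near $p$.
Then every smooth Riemann candidate has a smooth Lanczos potential near $p$. For
definite $g$ the hypothesis is simply $S(p)\neq0$.
\item[ii)] If $g$ is analytic and $S(p)\neq0$, then every analytic Riemann
candidate has an analytic Lanczos potential near $p$.
\item[iii)] The Riemann tensor has a smooth Lanczos potential near each point of
a dense open subset of $\cM$ if and only if no non-empty open subset of $\cM$ has
non-zero constant curvature.
\end{itemize}
\end{proposition}

Part ii) is the conclusion to which the analysis in \cite{DG1} points, with the
missing hypothesis on the metric supplied. Part iii) has no analogue for $n\geq4$.
Indeed, a solution of (\ref{RL}) restricts to a solution on every non-degenerate
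totally geodesic submanifold. So the product of a round 3-sphere with a flat
factor has no potential, although it is nowhere Einstein.

\section{The Global Riemann-Lanczos Problem in 3 Dimensions}

Since $\cC g=0$, the operator $\cC$ has no left inverse. The best we can hope for
concerns the trace-free part $\Ko$ of $K$.

\begin{definition}
A metric is {\bf rigid} if $\Ko\equiv0$ near every point of $\cM$.
\end{definition}

Solving an underdetermined system through a differential left inverse of its
adjoint is an idea of Gromov \cite[Section 2.3.8]{Gro}. His theorem concerns
generic operators, whereas only the metric can be varied here, so we need a
separate argument. We first find an identity $\Delta\Ko\equiv0$, where $\Delta$
is a scalar expression in the metric. We then show that for a generic metric
$\Ko\equiv0$ holds even at the zeros of $\Delta$.

\subsection{Algebraic Elimination}

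For symmetric tensor fields $A$ and $K$, the product rule gives
\[
\cyc\nabla_a[A,K]_{bc}=\cyc\left((\cC A)_{abe}K^e{}_c-(\cC K)_{abe}A^e{}_c\right).
\]
Let $\beta(A,K)$ be the $123$-component of the 3-form
$\cyc(\cC A)_{abe}K^e{}_c$. Then $\beta(A,g)=0$, and $[A,K]\equiv0$ implies
$\beta(A,K)\equiv0$. By (\ref{comm}) this applies to $A=S$. It also applies to
$A=S^2$, because
\[
[S^2,K](X,Y)=[S,K](SX,Y)+[S,K](X,SY)\,.
\]
In local coordinates, consider the six linear forms
\begin{equation}
\operatorname{tr}Z\,,\quad [S,Z]_{12}\,,\quad [S,Z]_{13}\,,\quad [S,Z]_{23}\,,
\quad\beta(S,Z)\,,\quad\beta(S^2,Z) \label{six}
\end{equation}
in the six components of a symmetric tensor $Z$, and let $\Delta$ be their
determinant. For $Z=\Ko$ all six forms are consequences of the Codazzi system.
Cramer's rule gives
\begin{equation}
\Delta\,\Ko\equiv0\,. \label{Delta}
\end{equation}
The determinant $\Delta$ is a polynomial in $1/\det g$ and in the derivatives of
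$g_{ab}$ of order at most 3. Whether it vanishes at a point does not depend on
the coordinates. In Appendix B we give a metric for which $\Delta\neq0$.

\subsection{The Zeros of $\Delta$}

We now regard the derivatives $\pr^\alpha g_{ab}$ as independent complex
variables. Let $\cA_k$ be the ring of polynomials in $1/\det g$ and the
$\pr^\alpha g_{ab}$ with $|\alpha|\leq k$. It is the coordinate ring of the
irreducible variety $J^k$ of complex $k$-jets of metrics at a point. Put
$\cA=\bigcup_k\cA_k$. For $F\in\cA$ let $dF$ be the covector formed by the total
derivatives of $F$.

Let $I$ be the set of all $F\in\cA$ for which there is an identity
$F\Ko=B\,\cC K$ in the jets of $g$ and $K$, where $B$ has coefficients in $\cA$.
This is an ideal, and $\Delta\in I$ by (\ref{Delta}). The next lemma is an
algebraic form of the principle, familiar from Holmgren's theorem, that a
solution cannot be supported on a non-characteristic surface.

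\begin{lemma}
Let $F^N\in I$ for some $N$, and let $j$ be an infinite jet at which
$(S\,dF)\wedge dF\neq0$. Then some element of $I$ is non-zero at $j$.
\end{lemma}

\begin{proof}
Let $\Pi$ map a tensor with the symmetries (\ref{syms}) to its trace-free part.
Its kernel consists of the tensors $\eta\wedge g$. As $\cC(tg)=dt\wedge g$ for
every function $t$, we have $\Pi\cC\Ko=\Pi\cC K\equiv0$.

If $(S\xi)\wedge\xi\neq0$, then the map
\begin{equation}
Z\longmapsto\big(\Pi(\xi\wedge Z),\,[S,Z]\big) \label{inj}
\end{equation}
is injective on trace-free symmetric tensors. To see this, let $Z$ be in its
kernel, so that $\xi\wedge Z=\eta\wedge g$ for some $\eta$. Exterior
multiplication by $\xi$ shows that $\xi\wedge\eta\wedge\theta=0$ for every
covector $\theta$, whence $\eta=t\xi$. Then $\xi\wedge(Z-tg)=0$, and so
$Z=tg+s\,\xi\otimes\xi$. Now $0=[S,Z]=s\,(S\xi)\wedge\xi$ gives $s=0$, and
$\operatorname{tr}Z=0$ gives $t=0$.

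For the rest of the proof we allow coefficients which are quotients of elements
of $\cA$ with denominators non-zero at $j$. With such coefficients, the map
(\ref{inj}) for $\xi=dF$ has a left inverse. Suppose that $F^N\Ko\equiv0$ with
$N\geq1$. Applying $\Pi\cC$ gives
\[
N\,\Pi(dF\wedge F^{N-1}\Ko)\equiv0\,,
\]
while $[S,F^{N-1}\Ko]\equiv0$ by (\ref{comm}). Hence $F^{N-1}\Ko\equiv0$. After
$N$ steps we reach $\Ko\equiv0$, and clearing denominators gives the required
element of $I$.
\end{proof}

Next we bound the size of the set on which all of $I$ vanishes. The argument
follows the usual pattern of proofs that a set of jets has high codimension
\cite{Tou}.

\begin{lemma}
For some $k\geq3$, the zero set $\mathcal{Z}_k\subset J^k$ of $I\cap\cA_k$ has
codimension at least 5.
\end{lemma}

\begin{proof}
Assume the contrary. Since $\mathcal{Z}_{k+1}$ lies in the preimage of
$\mathcal{Z}_k$, the codimension is non-decreasing in $k$. It therefore has a
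constant value $c\leq4$ for all $k\geq k_1$, with some $k_1\geq3$. For such $k$,
each irreducible component of $\mathcal{Z}_{k+1}$ of codimension $c$ is the full
preimage of a component of $\mathcal{Z}_k$ of codimension $c$. As
$\mathcal{Z}_{k_1}$ has finitely many components, one of them, say $W$, has a
preimage contained in $\mathcal{Z}_k$ for every $k\geq k_1$. Let
$\mathfrak p\subset\cA$ be the prime ideal generated by the ideal of $W$. Then
$I\subset\mathfrak p$. The equations $S=0$ define a set of codimension 5, so $S$
does not vanish identically on $W$.

Let $r\leq k_1$ be the least order such that $\mathfrak p$ is generated by
$\mathfrak p\cap\cA_r$. Any two complex 1-jets of metrics are related by a complex
change of coordinates. Hence above every 1-jet there is a jet with
$\Delta\neq0$. As $\Delta\in\mathfrak p$, it follows that $r\geq2$.

There is an $F_0\in\mathfrak p\cap\cA_r$ and a jet variable $u$ of order $r$ with
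$\pr F_0/\pr u\notin\mathfrak p$. For otherwise $\mathfrak p\cap\cA_r$ would be
stable under all these derivatives. It would then contain the coefficients of
each of its elements, viewed as a polynomial in the variables of order $r$, and
$r$ would not be minimal.

Choose a zero of $\mathfrak p\cap\cA_r$ in $J^r$ at which $S\neq0$ and
$\pr F_0/\pr u\neq0$. Every jet above it is a zero of $\mathfrak p$. On the
$(r+1)$-jets above it, $S$ is constant and $dF_0$ is an affine function. This
affine function takes all values in $\mathbb{C}^3$. Indeed, the top-order part of
$w^a(dF_0)_a$ corresponds to the product of the linear form $w^a\xi_a$ with the
non-zero symbol of $F_0$, and so it is non-zero for every vector $w\neq0$. We can
thus arrange that $dF_0$ is neither zero nor an eigenvector of $S$. Hence some
component of $(S\,dF_0)\wedge dF_0$ is not in $\mathfrak p$.

Finally choose $F_1\in\cA_{k_1}\setminus\mathfrak p$ vanishing on all other
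components of $\mathcal{Z}_{k_1}$, and put $F=F_1F_0$. By the Nullstellensatz a
power of $F$ lies in $I$. As $\mathfrak p$ is prime, it has a zero $j$ at which
$F_1\neq0$ and $(S\,dF_0)\wedge dF_0\neq0$. At $j$ we have $dF=F_1\,dF_0$. Lemma 2
gives an element of $I\subset\mathfrak p$ which is non-zero at $j$. This is a
contradiction.
\end{proof}

\subsection{Global Potentials}

Fix $k$ as in Lemma 3 and let $\Sigma$ be the set of real points of
$\mathcal{Z}_k$. It is closed, and it is a finite union of submanifolds of
codimension at least 5. The real and imaginary parts of an element of $I$ lie in
$I$. So if the $k$-jet of a smooth metric at $p$, in some chart, is outside
$\Sigma$, then $\Ko\equiv0$ near $p$.

Cover $\cM$ by a locally finite family of compact coordinate boxes. Let
$\mathcal{G}$ be the set of smooth metrics of the given signature whose $k$-jets
avoid $\Sigma$ on every box. All metrics in $\mathcal{G}$ are rigid. In the
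Whitney $C^\infty$ topology $\mathcal{G}$ is open. It is also dense, by Thom's
jet transversality theorem \cite{GG}, because $5>3$.

Now let $\cM$ be connected and $g$ rigid. Combining the local identities
$\Ko=B_i\,\cC K$ by a partition of unity gives $\Ko=B\,\cC K$ on all of $\cM$,
with $B$ locally of finite order. The adjoint identity says that
\begin{equation}
\cD B^*T=T\qquad\text{for every trace-free symmetric }T\,. \label{right}
\end{equation}
It remains to deal with the trace. For any vector field $w$ we have
$\operatorname{tr}\cD(w\wedge g)=-4\nabla^aw_a$, while
$\operatorname{tr}\hat G=-\frac12\hat R$. If $w$ solves $8\nabla^aw_a=\hat R$, then
$\hat G-\cD(w\wedge g)$ is trace-free. By (\ref{right}),
\begin{equation}
Q=w\wedge g+B^*\big(\hat G-\cD(w\wedge g)\big) \label{formula}
\end{equation}
then solves (\ref{DQ}). Conversely, a potential makes $\hat R=4\nabla^av_a$ a
divergence. By de Rham's theorem for densities, every function on a non-compact
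$\cM$ is a divergence, and a function on a closed $\cM$ is a divergence exactly
when its integral vanishes.

We must also check that $\mathcal{G}$ contains metrics with $\int R\,dV=0$ when
$\cM$ is closed. Because $5>4$, transversality allows us to perturb any smooth
path of metrics slightly so that it lies entirely in $\mathcal{G}$. If
$\int R\,dV$ has opposite signs at the two ends, it vanishes somewhere on the
perturbed path. Such a path of Riemannian metrics always exists: Aubin
\cite{Aub} gives a metric with $\int R\,dV<0$, and for $u^4g$ the total scalar
curvature $\int(8|du|^2+Ru^2)\,dV$ is positive when $u$ oscillates rapidly. There
are also arbitrarily short such paths through any non-flat metric with
$\int R\,dV=0$, since the first variation $-\int G^{ab}\delta g_{ab}\,dV$ is then
non-zero. Altogether we obtain:

\begin{proposition}
Let $\cM$ be a connected 3-manifold. The smooth metrics of a given signature on
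$\cM$ contain an open dense set $\mathcal{G}$ of rigid metrics. For every rigid
metric the following hold.
\begin{itemize}
\item[i)] If $\cM$ is non-compact, every smooth Riemann candidate has a smooth
Lanczos potential on all of $\cM$.
\item[ii)] If $\cM$ is closed, a smooth Riemann candidate has a smooth global
Lanczos potential if and only if $\int\hat R\,dV=0$. In particular the Riemann
tensor has one if and only if the total scalar curvature is zero.
\end{itemize}
The potential is given by (\ref{formula}) and requires only the integration of
the single equation $8\nabla^aw_a=\hat R$. On a closed $\cM$, the metrics in
$\mathcal{G}$ with $\int R\,dV=0$ are dense among the non-flat metrics with
$\int R\,dV=0$, and Riemannian ones always exist.
\end{proposition}

\subsection{Examples on the 3-Sphere and the 3-Torus}

For a left-invariant metric as in Appendix B, put
$\bar\mu=\frac13(\mu_1+\mu_2+\mu_3)$ and
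\begin{equation}
L_{231}=\tfrac13(\mu_1-\bar\mu)\,,\quad L_{312}=\tfrac13(\mu_2-\bar\mu)\,,\quad
L_{123}=\tfrac13(\mu_3-\bar\mu)\,, \label{sphere}
\end{equation}
with all components having a repeated index equal to zero. Then $Q=L$, and
Appendix B shows that $\cD Q=S$. So (\ref{sphere}) is a global potential whenever
$R=0$. An example is the Berger sphere with $(\mu_1,\mu_2,\mu_3)=(2,2,-1)$.

Next we show that rigidity cannot be dropped from Proposition 2 ii). On the
3-torus with $2\pi$-periodic coordinates take
\[
ds^2=dt^2+a^2dx^2+b^2dy^2\,,\qquad a=2+\cos t\,,\quad b=2+\sin t\,.
\]
In the obvious orthonormal frame
$G=\operatorname{diag}(a'b'/ab,\;b''/b,\;a''/a)$. If the three entries had a common
value $q$ at some point, then $q=-q^2$. But $q=0$ would need $\sin t=\cos t=0$,
and $q=-1$ would need $\sin t=2+\sin t$. So $S$ vanishes nowhere, and local
potentials exist near every point. Moreover
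\[
\int R\,dV=8\pi^2\int_0^{2\pi}a'b'\,dt=0\,.
\]
A diagonal tensor $K=\operatorname{diag}(s_0,s_1,s_2)$ depending only on $t$
satisfies $\cC K=0$ when $(as_1)'=a's_0$ and $(bs_2)'=b's_0$. One solution is
\[
s_0=\sin2t\,,\qquad as_1=-\tfrac23\sin^3t\,,\qquad bs_2=-\tfrac23\cos^3t\,.
\]
A global potential would give $\int G^{bc}K_{bc}\,dV=\int Q^{abc}(\cC K)_{abc}\,dV=0$.
However,
\[
\int G^{bc}K_{bc}\,dV=4\pi^2\int_0^{2\pi}
\left(-\tfrac12\sin^22t+\tfrac23\sin^4t+\tfrac23\cos^4t\right)dt=2\pi^3\,.
\]
Hence this metric has no global potential.

\section{The Differential Gauge Condition}

Let now $n\geq3$, and let $m=n(n^2-1)/3$ be the number of components of $L$. Write
$f=0$ for the equations (\ref{RL}) with $\hat R_{abcd}=R_{abcd}$, and $\gamma=0$
for (\ref{gauge}). Every solution also satisfies $\chi=0$. We treat
\begin{equation}
f=0\,,\qquad\gamma=0\,,\qquad\chi=0 \label{system}
\end{equation}
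as a system for {\it both} $g$ and $L$, and count its parametric derivatives as
in Janet-Riquier theory.

Give weight $w$ to the derivatives of $g$ of order $w+2$ and to those of $L$ of
order $w+1$. Then $f$ and $\gamma$ have weight 0 and $\chi$ has weight 1. Each is
affine in its variables of top weight, with coefficients depending only on the
values of $g$ and $L$. With symbol variables $h$ for $g$ and $\ell$ for $L$, the
symbol is
\begin{align}
f:&\quad \ell_{abc}\xi_d-\ell_{abd}\xi_c+\ell_{cda}\xi_b-\ell_{cdb}\xi_a
+(\text{terms in }h)\,,\nonumber\\
\gamma:&\quad \ell_{abc}\xi^c\,,\label{symbol}\\
\chi:&\quad 2L^{abc}\xi_a\,G_\xi(h)_{bc}\,,\nonumber
\end{align}
where $G_\xi$ is the symbol of the linearised Einstein tensor. In Appendix C we
prove two facts. First, for every non-null $\xi$, the $\ell$-block of the rows
$f,\gamma$ has rank $m$. Secondly, if $L\neq0$, then the row $\chi$ is non-zero
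for some non-null $\xi$. The row $\chi$ does not involve $\ell$. So wherever
$L\neq0$ we can select $m$ of the rows $f,\gamma$ which, together with $\chi$, are
linearly independent at some $\xi$, and hence on an open set of $\xi$.

Let $\mathcal{X}_N$ be the set of pairs consisting of a real $(N+2)$-jet of $g$ and
a real $(N+1)$-jet of $L$ at the origin, such that $L(0)\neq0$ and all derivatives
of (\ref{system}) of weight at most $N$ hold. At a point of $\mathcal{X}_N$,
consider the derivatives of weight at most $N$ of the $m+1$ selected equations.
There are
\[
m\binom{N+n}{n}+\binom{N+n-1}{n}
\]
of them, and their differentials are linearly independent. To see this, take a
linear relation among them and look at the highest weight which occurs in it. The
coefficients of the variables of that weight give a relation
$\sum_ip_i(\xi)\,\mathrm{row}_i(\xi)=0$ with polynomials $p_i$, not all zero.
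This contradicts the independence of the rows on an open set.

The $(N+1)$-jets of $L$ have $m\binom{N+n+1}{n}$ components. Writing $d_N$ for the
dimension of the space of $(N+2)$-jets of metrics, we find
\begin{equation}
\dim\mathcal{X}_N\leq d_N+m\binom{N+n}{n-1}-\binom{N+n-1}{n}\,. \label{count}
\end{equation}
The last term has degree $n$ in $N$ and the one before it has degree $n-1$. So
$\dim\mathcal{X}_N<d_N$ for large $N$. For $n=3$ and $N=26$ the two terms are
$3248$ and $3276$.

Fix such an $N$. The set $\mathcal{X}_N$ is semi-algebraic. Its projection to the
jets of metrics is therefore semi-algebraic of dimension less than $d_N$, and it
lies in the zero set of a non-zero polynomial $\Phi_0$ \cite[Chapter 2]{BCR}. Put
$\Phi=\Phi_0\cdot\det g\cdot R_{1212}$, which is again a non-zero polynomial.

Suppose that $(g,L)$ is a smooth solution of $f=\gamma=0$ on a coordinate domain.
Then $\Phi_0$ vanishes on the jets of $g$ wherever $L\neq0$, and by continuity on
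the closure of that set. Near any other point $L=0$, and so $R_{1212}=0$. Thus
$\Phi$ vanishes throughout the domain.

Finally, take a countable basis of coordinate balls in $\cM$. For each ball, the
metrics for which $\Phi$ is not identically zero on it form an open dense set,
since the jet at the centre can be perturbed freely. The intersection of these
sets is residual, and therefore dense. This gives:

\begin{proposition}
For each $n\geq3$ there is a non-zero polynomial $\Phi$ in the $g_{ab}$ and
finitely many of their derivatives with the following property. If the Riemann
tensor has a smooth Lanczos potential satisfying the differential gauge condition
on a coordinate domain, then $\Phi=0$ throughout that domain. For $n=3$,
derivatives up to order 28 suffice.

Consequently, for a residual set of smooth metrics of any given signature on an
$n$-manifold, there is no such potential on any non-empty open set. For $n=3$ a
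residual set of metrics has Lanczos potentials near every point, but none in the
differential gauge.
\end{proposition}

The last statement follows by intersecting with $\mathcal{G}$ and applying
Proposition 2 i) to small balls. Special metrics may still have potentials in the
gauge (\ref{gauge}); the solution (\ref{sphere}) is one.

\section*{Conclusion}

In 3 dimensions, constant non-zero curvature is the only obstruction to the
existence of smooth local Lanczos potentials on a dense open set. For generic
metrics the only global obstruction is the total scalar curvature of a closed
manifold. The differential gauge condition is harmless in 2 dimensions
\cite{DG1}, but in 3 and 4 dimensions it excludes almost every metric.

We have not decided smooth solvability at the remaining nowhere dense set of
points, which consists of the boundary of $\{S=0\}$ and, in indefinite signature,
the boundary points of $\{S^2=0\}$ at which $S\neq0$. Nor have we determined all
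global obstructions for non-rigid metrics.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Two Applications of the Ricci Identity}

We first derive (\ref{chi}) for $n\geq3$. The double divergence of a 2-form
vanishes, so $\nabla^d\nabla^b(\cD Q)_{bd}=-2\nabla^d\nabla^b\nabla^aQ_{abd}$. As
$Q$ is skew in its first two indices,
\[
-2\nabla^b\nabla^aQ_{abd}=[\nabla^a,\nabla^b]Q_{abd}={R^{ab}}_d{}^eQ_{abe}\,,
\]
where the two Ricci terms vanish by symmetry. The contracted Bianchi identity
$\nabla_dR^{abde}=\nabla^aR^{be}-\nabla^bR^{ae}$ now gives
\[
\nabla^d\nabla^b(\cD Q)_{bd}=2Q_{abe}\nabla^aR^{be}+R^{abde}\nabla_dQ_{abe}\,.
\]
Since ${L_{ab}}^b=-v_a$, we have
\[
Q_{abe}\nabla^aR^{be}=L_{abe}\nabla^aR^{be}+\tfrac12v^a\nabla_aR
=L^{abc}\nabla_aG_{bc}\,.
\]
Thus $\nabla^d\nabla^b(\cD Q)_{bd}=\chi$, and this vanishes when $\cD Q=G$.

Next we derive (\ref{comm}) for $n=3$. By the Ricci identity and the first
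Bianchi identity,
\[
\cyc\nabla_a(\cC K)_{bcd}=\cyc[\nabla_a,\nabla_b]K_{cd}=\cyc R_{abde}K_c{}^e\,.
\]
With the Schouten tensor $P_{ab}=R_{ab}-\frac14Rg_{ab}$ we have
\[
R_{abde}=g_{ad}P_{be}-g_{bd}P_{ae}+g_{be}P_{ad}-g_{ae}P_{bd}\,.
\]
The last two terms contribute $\cyc P_{ad}(K_{bc}-K_{cb})=0$. The first two
contribute $\cyc g_{ad}[P,K]_{bc}=\cyc g_{ad}[S,K]_{bc}$. Contracting with
$g^{ad}$ leaves $(3-1-1)[S,K]_{bc}$, which is (\ref{comm}).

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Calculations for Left-Invariant Metrics}

Take a 3-dimensional Lie group with a left-invariant orthonormal frame such that
$[e_2,e_3]=(\mu_2+\mu_3)e_1$, and cyclically. Then
$\nabla_{e_i}e_j=\mu_i\,e_i\times e_j$, and the Ricci tensor is diagonal with
entries $2\mu_2\mu_3$, $2\mu_3\mu_1$, $2\mu_1\mu_2$ \cite{Mil}. For a constant
diagonal tensor $A=\operatorname{diag}(a_1,a_2,a_3)$, the only non-zero components
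of $\nabla A$ are
\begin{equation}
\nabla_1A_{23}=\nabla_1A_{32}=q_1:=\mu_1(a_2-a_3) \label{B1}
\end{equation}
and its cyclic images $q_2,q_3$. For $Z=\operatorname{diag}(z_1,z_2,z_3)$ this gives
\begin{equation}
\beta(A,Z)=\sum_{(123)}(q_1-q_2)z_3=-\sum_{(123)}\mu_1(a_2-a_3)(z_2-z_3)\,.
\label{B2}
\end{equation}

Take $(\mu_1,\mu_2,\mu_3)=(1,2,3)$, so that the Ricci eigenvalues $12,6,4$ are
distinct. Suppose that the six forms (\ref{six}) vanish on $Z$. As $[S,Z]=0$, the
tensor $Z$ is diagonal, and hence a linear combination of $g$, $S$ and $S^2$. The
vanishing of $\beta(S,Z)$ and $\beta(S^2,Z)$ then gives
$\sum_{(123)}\mu_1(z_2-z_3)^2=0$ by (\ref{B2}). So $Z$ is a multiple of $g$, and
being trace-free it is zero. Therefore $\Delta\neq0$ for this metric.

For arbitrary $\mu_i$, the tensor (\ref{sphere}) is
$Q_{abc}=\frac13\epsilon_{abe}A^e{}_c$ with $a_i=\mu_i-\bar\mu$. By (\ref{B1}),
$\cD Q$ is diagonal, with
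\[
(\cD Q)_{11}=\tfrac23(q_2-q_3)
=2\mu_2\mu_3-\tfrac23(\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1)=S_{11}\,,
\]
and cyclically. Also $\nabla^cA_{ec}=0$, so that (\ref{gauge}) holds.

\section*{Appendix C: The Symbol with the Differential Gauge Condition}

Let $\xi$ be non-null. Choose an orthogonal basis whose first vector is dual to
$\xi$, and let $i,j,k>1$. Suppose that $h=0$ and that $\ell$ annihilates the rows
$f,\gamma$ of (\ref{symbol}). The components $ijk1$ and $i1j1$ of $f$ give
$\ell_{ijk}=0$ and $\ell_{i1j}+\ell_{j1i}=0$. The rows $\gamma$ give
$\ell_{ab1}=0$. The cyclic identity then gives $\ell_{i1j}=\ell_{j1i}$, and so
$\ell=0$. This proves that the $\ell$-block has rank $m$.

Let $\pi=g-\xi\otimes\xi/(\xi^c\xi_c)$ be the metric induced on $\xi^\perp$. For
symmetric $h$ with $h_{ab}\xi^b=0$, the standard formula for the linearised
Einstein tensor reduces to
\[
G_\xi(h)=-\tfrac12\,\xi^c\xi_c\,\big(h-(\operatorname{tr}h)\,\pi\big)\,.
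\]
As $\operatorname{tr}\pi=n-1\neq1$, this is a bijection of the symmetric tensors
on $\xi^\perp$.

Suppose now that the row $\chi$ vanishes for all non-null $\xi$. Then
$L(\xi,u,u)=0$ whenever $\xi$ is non-null and orthogonal to $u$. Fix a non-null
$u$. Non-null vectors are dense in $u^\perp$, so the linear form $L(\cdot,u,u)$
vanishes on $u^\perp$. It also vanishes on $u$, by (\ref{syms}). Hence
$L(\cdot,u,u)=0$ for all non-null $u$, and by continuity for all $u$. Thus $L$ is
totally skew, and (\ref{syms}) gives $L=0$.

\end{document}
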